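# Which Stochastic Systems Remain Tameable without Soundness?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer, Brihaye and Carlier reduced the ω-regular analysis of a stochastic transition system (STS) to reachability, provided that its product with a Muller automaton has a sound abstraction with a finite attractor. Soundness, however, already fails for stochastic timed automata (STA) with two clocks. In this article, we extend their theorem to abstractions which are unsound because some transition probabilities vanish along a run, and we weaken the finite attractor to decisiveness of the abstraction. We then apply this extension to all two-clock STA with uniform and exponential delays: almost-sure ω-regular model checking is decidable, and probabilities can be approximated to any precision. Finally, we show that both tasks are impossible with four clocks, even for reachability and uniform delays. This settles two open problems on general STA.

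## 1 Introduction

A Markov chain is *decisive* with respect to a set $B$ if almost every run reaches either $B$ or a state from which $B$ is unreachable. Abdulla, Ben Henda and Mayr [ABM07] based verification algorithms for denumerable chains on this property. Bertrand, Bouyer, Brihaye and Carlier [BBBC18] carried the approach over to arbitrary state spaces. Their main theorem [BBBC18, Section 5.2] writes the probability of an ω-regular property as a sum of reachability probabilities. It requires a sound abstraction, with a finite attractor, of the product of the system with a Muller automaton. It yields algorithms for single-clock STA and for reactive STA.

With two clocks, the distance between clock values may converge along a run. Some transitions then remain possible but become so unlikely that they stop occurring, and the region abstraction is unsound [BBBC18, Section 8.1]. For general STA, both qualitative and quantitative reachability are listed as open in [ABK+16, Table 1], and we know of no later solution.

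Our first contribution is a theorem which contains the one of [BBBC18] and weakens both of its hypotheses (Theorem 9). The abstraction need only be decisive, and it may be unsound on a *fading set*, where transition probabilities decay as a random height grows. We determine where runs end up, reduce ω-regular properties to reachability with an explicit error, and characterize almost-sure satisfaction on the abstraction. On the way, we answer two questions of [BBBC18] about products in the negative (Example 4).

Our second contribution is that every two-clock STA with uniform and exponential delays falls under this theorem, once it is observed at suitable resets. This gives decidability and approximability with no fairness or non-Zenoness assumption (Theorem 14).

Our last contribution is that no such theorem can be effective for all STA. With four clocks, one cannot distinguish a reachability probability equal to $1$ from one below $\varepsilon$ (Theorem 18). We do not settle the case of three clocks.

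Three technical lemmas are proved in the appendix.

**Other related works.** Bouyer et al. [BBR+20] generalized the decisiveness criteria of [BBBC18]. They also proved undecidability for stochastic hybrid systems, using linear guards and integer slopes, which STA lack. Faure, Finkel and Ye [FFY26] compute exploration horizons for decisive chains. Divergence [FHY23] and importance sampling [BBH24] handle reachability in some non-decisive denumerable chains. Closest to our first contribution, Abate et al. [AGIR26] show that every ω-regular property decomposes, up to $\varepsilon$, into termination and safety obligations for suitable regions. That result asserts that the regions exist, whereas we compute ours.

Classifying transitions by their order of magnitude is classical for finite chains with a deterministic cooling schedule [Tsi89, NP95]. Section 3 adapts this idea to a schedule which is random, depends on the run, and may restart. Our undecidability proof borrows the encoding of counter machines in $\mathbb Z\wr\mathbb Z$ from Lohrey, Steinberg and Zetzsche [LSZ15]. Checking a computation over and over, and making the errors of a simulation summable, are also known devices [CL89, SCWB08].

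## 2 Preliminaries

An STS $\mathcal T_1=(S,\Sigma,\kappa)$ is a measurable space with a Markov kernel. We write $X_0X_1\dots$ for its run, and $\mathbb P_\mu$ or $\mathbb P_s$ for the law of the run from a distribution $\mu$ or a state $s$. We use the LTL operators $\mathbf F,\mathbf G,\mathbf U$. A set is an *attractor* if it is reached almost surely from every state. BSCC stands for bottom strongly connected component.

States are labelled by subsets of a finite set $Q$ of *colours*, and $\mathrm{Inf}$ is the set of colours seen infinitely often. We study events $\mathrm{Inf}\in\mathcal F$, where $\mathcal F\subseteq2^Q$. Every ω-regular property takes this form in the product with a deterministic Muller automaton, and $\mathcal T_1$ should be thought of as that product.

Let $\mathcal T_2$ be a Markov chain on a denumerable set $V$, and let $\alpha:S\to V$ be measurable and preserve labels. We write $[B]=\alpha^{-1}(B)$. Following [BBBC18], we say that $\mathcal T_2$ is:

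- an *abstraction* of $\mathcal T_1$ if, for all $s$ and $v$, $\kappa(s,[v])>0$ exactly when $v$ is a successor of $\alpha(s)$;
- *sound* if, for all $s$ and $B$, $\mathbb P^{\mathcal T_2}_{\alpha(s)}(\mathbf FB)=1$ implies $\mathbb P_s(\mathbf F[B])=1$;
- *decisive* if it is decisive with respect to every set, from every state.

A denumerable chain with a finite attractor is decisive [ABM07, Lemma 3.4]. We use two standard facts.

**Lemma 1.**

1. If each event $E_n$ depends only on $X_0,\dots,X_n$, then almost surely infinitely many $E_n$ occur if and only if $\sum_n\mathbb P(E_{n+1}\mid X_0,\dots,X_n)=\infty$.
2. If $\mathbb P_s(\mathbf FB)\ge c>0$ for all $s\in A$, then almost surely $\mathbf{GF}A$ implies $\mathbf{GF}B$. In particular, attractors are almost surely visited infinitely often.

The first is Lévy's extension of the Borel–Cantelli lemmas [Wil91, Section 12.15]. The second follows from Lévy's zero–one law [BBR+20, Section 2.2].

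## 3 Abstractions with a fading set

We fix an abstraction $\mathcal T_2$ of $\mathcal T_1$.

### 3.1 Fading sets

Given $\Phi\subseteq V$, we let a new vertex $\bot$ stand for its complement, so that $[\bot]=S\setminus[\Phi]$.

**Definition 2.** A finite set $\Phi\subseteq V$ is *fading* if there are a measurable *height* $h:[\Phi]\to[1,\infty)$, a constant $K\ge1$, and *orders* $w:\Phi\times(\Phi\cup\{\bot\})\to\{0,1,2\}$ such that the following hold for all $u\in\Phi$ and $s\in[u]$.

- **(F1)** For every $v$, $\kappa(s,[v])\le Kh(s)^{-w(u,v)}$. If $w(u,v)\le1$, then also $\kappa(s,[v])\ge K^{-1}h(s)^{-w(u,v)}$.
- **(F2)** There is some $v$ with $w(u,v)=0$.
- **(F3)** Let $v\in\Phi$ with $\kappa(s,[v])>0$. Under $\mathbb P_s$ conditioned on $X_1\in[v]$, the increment $h(X_1)-h(s)$ is nonnegative, has mean at most $K$, and is at least $1/K$ with probability at least $1/K$.

Impossible transitions have order $2$. All three conditions concern single steps.

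**Definition 3.** The abstraction is *sound outside* $\Phi$ if, for all $s\in S$ and $B\subseteq V$,
$$\mathbb P^{\mathcal T_2}_{\alpha(s)}(\mathbf FB)=1\quad\Longrightarrow\quad\mathbb P_s(\mathbf F[B]\vee\mathbf{FG}[\Phi])=1 .$$

This is soundness when $\Phi=\emptyset$, and it always holds when $\Phi=V$.

It is asked in [BBBC18, Section 5.2] whether soundness passes to the product with a Muller automaton, and whether decisiveness with respect to the sets $[B]$ does. The counter-example given there only concerns a fixed initial distribution. Both answers are negative in general.

**Example 4 (Counter-example).** Let $S=\{a,b\}\times\{2,3,\dots\}$. Each step increases the second component $n$ by one. From $(b,n)$ the next letter is uniform. From $(a,n)$ it is $a$ with probability $1/n^2$. Both letters are reached almost surely from every state. Hence the uniform chain on $\{a,b\}$ is a sound abstraction, and the system is decisive with respect to every set $[B]$.

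Take the product with the automaton which enters a sink $q$ after reading $aa$. Every product state can reach $q$, so the finite abstract product does so almost surely. From the initial state of the automaton, the concrete product does so with probability at most $\sum_{n\ge2}n^{-2}<1$. Both properties are thus lost.

In contrast, in every product the set of all abstract states is fading, with $h=n$ and $K=2$.

### 3.2 Traps

Let $\Phi$ be fading. We call the pairs $(u,v)$ *edges*. An edge is *fast* if its order is $0$, and *slow* if its order is $1$. The only edge from $\bot$ is a fast loop. The *core* is the union of the BSCCs of the graph of fast edges.

**Definition 5.** An edge is *persistent* if it is fast, or if it is slow and starts in the core. A *trap* is a BSCC of the graph of persistent edges, other than $\{\bot\}$.

Put $N=|\Phi|+1$ and $K'=5N^3K^{N+4}$. For a run starting in $[\Phi]$, let $\tau$ be its first time outside $[\Phi]$. Step $n<\tau$ goes from $X_n$ to $X_{n+1}$, and thus follows an edge. Set $y_n=1/h(X_n)$ for $n<\tau$, and $y_n=0$ afterwards. This sequence is non-increasing.

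**Lemma 6.** From $s\in[\Phi]$, the expected number of steps $n<\tau$ which follow a non-persistent edge is at most $K'/h(s)$.

*Proof.* Suppose $n<\tau$. With conditional probability at least $1/K$, step $n$ leaves $[\Phi]$ or raises the height by at least $1/K$. In both cases $y_n-y_{n+1}\ge y_n^2/(2K)$. Summing over $n$ gives
$$\sum_n\mathbb E\,y_n^2\le2K^2y_0 .\tag{1}$$

Let $b_n$ be the expectation of $y_n$ on the event that $n<\tau$ and $\alpha(X_n)$ is outside the core. By (F2), every vertex has a path of exactly $N$ fast edges ending in the core. Such a path is followed, up to time $\tau$, with probability at least $K^{-N}$. On the other hand, leaving the core requires an edge which is not fast. One occurs among steps $n,\dots,n+N-1$ with conditional probability at most $N^2Ky_n$. As $y_{n+N}\le y_n$, we get
$$b_{n+N}\le(1-K^{-N})\,b_n+N^2K\,\mathbb E\,y_n^2 .$$
By (1), every partial sum $B$ of $\sum b_n$ therefore satisfies $B\le Ny_0+(1-K^{-N})B+2N^2K^3y_0$. So $\sum b_n\le3N^2K^{N+3}y_0$.

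Step $n$ follows a non-persistent edge with probability at most $NK(\mathbb E\,y_n^2+b_n)$. These bounds sum to at most $K'y_0$. ∎

**Lemma 7.** For almost every run satisfying $\mathbf{FG}[\Phi]$, the set of abstract states visited infinitely often is a trap.

*Proof.* We first show that, for each persistent edge $(u,v)$ with $u\in\Phi$, the probability from $s\in[u]$ that some step $n<\tau$ follows $(u,v)$ has a positive lower bound independent of $s$. For fast edges this is (F1).

Let $(u,v)$ be slow. Then $u$ lies in a BSCC $D\subseteq\Phi$ of the fast graph. Let $\sigma\le\infty$ be the index of the first step which is not fast, let $p$ be the probability that this step exists and follows $(u,v)$, and let $A=\mathbb E\sum_{n\le\sigma}y_n$. By (F1),
$$\mathbb P_s(\sigma<\infty)\le NKA.\tag{2}$$

If $n\le\sigma$, then $X_n\in[D]$, and a fast path of length less than $N$ leads to $u$. By (F3) and Markov's inequality, this path is followed with all increments at most $2K$ with probability at least $(2K)^{-N}$. The height is then at most $3KN\,h(X_n)$. So, for a constant $c>0$ depending only on $K$ and $N$,
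$$\mathbb P_s\big(n\le\sigma<n+N\text{ and step }\sigma\text{ follows }(u,v)\big)\ge c\,\mathbb E[y_n\mathbf 1_{n\le\sigma}].$$
A run belongs to at most $N$ of these events. Hence $p\ge cA/N$, and in particular $A$ is finite.

Consequently $\sum y_n<\infty$ almost surely on $\{\sigma=\infty\}$. Since $y_n$ is monotone, this forces $h(X_n)/n\to\infty$ on that event. But (F3) gives $\mathbb E[h(X_n)\mathbf 1_{n<\tau}]\le h(s)+Kn$, so Fatou's lemma yields $\mathbb P_s(\sigma=\infty)=0$. Now (2) gives $p\ge c/(N^2K)$, as claimed.

To prove the lemma, it suffices by the Markov property to consider runs with $\tau=\infty$. Let $I$ be the set of abstract states visited infinitely often. By Lemma 1(2), applied to the system stopped at $\tau$, the set $I$ is almost surely closed under persistent edges. By Lemma 6, the run eventually uses only persistent edges, so these make $I$ strongly connected. Thus $I$ is a trap. ∎

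## 4 Using traps for analyzing STSs

In this section, $\mathcal T_2$ is decisive, and sound outside a fading set $\Phi$.

Let $\Theta$ be the union of the traps, and let $F_C$ be the set of colours occurring in a trap $C$. Let $R(v)$ be the set of colours reachable from $v$ in $\mathcal T_2$. For $F\subseteq Q$, put
$$Z_F=\{v\mid\text{every }v'\text{ reachable from }v\text{ satisfies }v'\notin\Theta\text{ and }R(v')=F\}.$$
These sets are pairwise disjoint and closed under successors. Let $Z$ be their union.

**Lemma 8.** The set $[Z\cup\Theta]$ is an attractor of $\mathcal T_1$. From every $s\in[Z_F]$, almost surely $\mathrm{Inf}=F$.

*Proof.* If $v$ cannot reach $\Theta$, then a state $v'$ reachable from $v$ with $R(v')$ minimal belongs to $Z$. So $Z\cup\Theta$ is reachable from everywhere, and by decisiveness it is an attractor of $\mathcal T_2$. Almost every run of $\mathcal T_1$ therefore satisfies $\mathbf F[Z\cup\Theta]$ or $\mathbf{FG}[\Phi]$. In the second case it reaches $[\Theta]$, by Lemma 7.

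From $s\in[Z_F]$, the run stays in $[Z_F]$. It sees only colours of $F$ and meets no trap, so $\mathbb P_s(\mathbf{FG}[\Phi])=0$ by Lemma 7. Each $q\in F$ is reachable from all of $Z_F$, so by decisiveness it is reached almost surely in $\mathcal T_2$. By Definition 3, it is reached almost surely from every state of $[Z_F]$. By Lemma 1(2), it is seen infinitely often. ∎

For $t\ge1$, define
$$\mathsf{Yes}_t=\bigcup_{F\in\mathcal F}[Z_F]\ \cup\bigcup_{C\text{ trap},\ F_C\in\mathcal F}\{s\in[C]\mid h(s)\ge t\}.$$
Define $\mathsf{No}_t$ likewise, with the complement of $\mathcal F$. We can now state the main result.

**Theorem 9.** Let $\mathcal T_2$ be a decisive abstraction of $\mathcal T_1$ which is sound outside a fading set. The following hold for every $\mathcal F\subseteq2^Q$ and every initial distribution $\mu$.

1. *Decomposition.*
$$\mathbb P_\mu(\mathrm{Inf}\in\mathcal F)=\sum_{F\in\mathcal F}\mathbb P_\mu(\mathbf F[Z_F])+\sum_{C\text{ trap},\ F_C\in\mathcal F}\mathbb P_\mu(\mathbf{FG}[C]).$$
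2. *Qualitative analysis.* This probability is $1$ if and only if no set $Z_F$ with $F\notin\mathcal F$, and no trap $C$ with $F_C\notin\mathcal F$, is reachable in $\mathcal T_2$ from $\{v\mid\mu([v])>0\}$.
3. *Quantitative analysis.* For every $t\ge1$, the set $\mathsf{Yes}_t\cup\mathsf{No}_t$ is an attractor, and
$$\big|\mathbb P_\mu(\mathrm{Inf}\in\mathcal F)-\mathbb P_\mu(\neg\mathsf{No}_t\ \mathbf U\ \mathsf{Yes}_t)\big|\le K'/t .$$

*Proof.* Let $C$ be a trap. We use three observations.

- (a) From any state of $[C]$, the run reaches height at least $t$ inside $[C]$ with probability at least $K^{-2\lceil Kt\rceil}$. Indeed, it suffices to follow $\lceil Kt\rceil$ fast edges with increments at least $1/K$.
- (b) From a state of $[C]$ of height at least $t$, the run stays in $[C]$ forever with probability at least $1-K'/t$, by Lemma 6.
- (c) Almost surely, $\mathbf{FG}[C]$ implies $\mathrm{Inf}=F_C$, by Lemma 7.

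By (a), Lemma 8 and Lemma 1(2), the set $\mathsf{Yes}_t\cup\mathsf{No}_t$ is an attractor. By (b), (c) and Lemma 8, the event $\mathrm{Inf}\in\mathcal F$ has probability at least $1-K'/t$ from $\mathsf{Yes}_t$, and at most $K'/t$ from $\mathsf{No}_t$. The Markov property at the first visit to this attractor gives item 3.

The same argument shows that one of the events $\mathbf F[Z_F]$ or $\mathbf{FG}[C]$ occurs with probability at least $1-K'/t$. As $t$ is arbitrary, these events partition the runs up to a null set. Item 1 follows from (c) and Lemma 8.

Finally, a set is reachable in $\mathcal T_2$ exactly when its preimage is reached with positive probability. By (a) and (b) with $t=2K'$, we have $\mathbb P_\mu(\mathbf{FG}[C])>0$ exactly when $C$ is reachable. Item 2 follows from item 1 applied to the complement of $\mathcal F$. ∎

**Remark 10.** The theorem of [BBBC18] is the case where $\Phi=\emptyset$ and $\mathcal T_2$ has a finite attractor $A$. Let $D$ be a BSCC of the reachability graph on $A$. Every state reachable from $D$ can return to $D$, so $D\subseteq Z_F$, where $F$ is the set of colours reachable from $D$. By soundness, almost every run visits exactly one such set $[D]$. Hence $\mathbb P_\mu(\mathbf F[Z_F])=\sum_{D\subseteq Z_F}\mathbb P_\mu(\mathbf F[D])$, and item 1 becomes their sum over good BSCCs.

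## 5 Applications to stochastic timed automata

### 5.1 Definition

An STA [BBB+14] has finitely many locations, clocks and edges. An edge carries a guard, a set of clocks to reset, and a positive integer weight. A guard is a conjunction of comparisons of a clock with an integer. Runs start in an initial location with all clocks at $0$.

From a configuration $\gamma=(\ell,\nu)$, let $I(\gamma)$ be the set of delays after which some edge is enabled. A step draws a delay in $I(\gamma)$, and then an enabled edge with probability proportional to its weight. We use the usual delay distributions:

- if $I(\gamma)$ is finite, or bounded with positive measure, the delay is uniform on it;
- if $I(\gamma)$ is unbounded, the delay $d$ has density proportional to $e^{-\lambda_\ell d}$ on it, for a rational $\lambda_\ell>0$.

As usual, we assume that configurations with $I(\gamma)=\emptyset$ are almost surely not reached. Formally, we make them absorbing.

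### 5.2 Two-clock STA

Let $\mathcal A$ have two clocks, and constants at most $M\ge1$. After a product with the Muller automaton, its locations carry colours. We also let each location remember the set of colours seen since the last reset. Neither change affects the delays.

**Gaps and types.** Consider a configuration in which one clock is $0$ and the other has value $z$. It is *rigid* if $z$ is an integer or $z>M$. Otherwise its *gap* $g$ is the distance from $z$ to the nearest integer, and we put $L=\ln(1/g)$. We discard configurations with $g=1/2$, which are reached from the others with probability $0$. The *type* of the configuration consists of its location, its clock region and, if it is not rigid, the integer nearest to $z$. There are finitely many types.

Below, $c$ and $C$ denote positive constants which are computable from $\mathcal A$ and independent of $g$. We write $f\asymp f'$ if $cf'\le f\le Cf'$. A function of $g\in(0,1/2)$ is *regular* if it is identically zero, or if
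$$f(g)\asymp g^\theta L^k\qquad\text{with }\theta\text{ real algebraic and }k\in\mathbb Z .$$
Claims of regularity are meant effectively: the case, the exponents and the constants can be computed. Regular functions are closed under sums, products, and quotients by nonzero ones. For a rigid type there is no parameter $g$, and all quantities are constants.

**Phases.** A *phase* starts from a configuration as above, and lasts up to and including the next resetting edge. Measure time from its start, and cut $[0,M]$ at the instants where some clock would be an integer. For a rigid start, cut at the integers only. The *cells* are the cut points, the open intervals between them, and $(M,\infty)$.

For a non-rigid start, the bounded open cells are alternately *short*, of length $g$, and *long*, of length $1-g$. Each clock is an integer at one end of each of them. For a rigid start they have length $1$ and count as long. The sequence of cells, and the edges enabled on each, depend only on the type.

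The *outcome* of a finite phase is the pair $(J,e)$ of its last cell and last edge. It determines the colours seen during the phase. The outcome of an infinite phase is its set $\mathrm{Inf}$. The next lemma is proved in Appendix A.

**Lemma 11.** Fix the initial type of a phase.

1. The probability of each outcome is regular.
2. Almost every infinite phase can be effectively recognized, with its outcome, from a finite prefix of its sequence of cells and edges.
3. Let $(J,e)$ have positive probability, with $J$ bounded and open. Let $\eta$ be the fraction of $J$ which remains at the time of the reset. Conditionally on $(J,e)$, we have $\mathbb P(\eta\in Y)\ge c_Y>0$ for every non-degenerate rational interval $Y\subseteq(0,1)$. If $J$ is short, we also have $\mathbb E[-\ln\eta-\ln(1-\eta)]\le C$.

The outcome $(J,e)$ determines whether the next configuration is rigid. If it is not, exactly one clock has survived the reset, and there are three cases.

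- $J$ is a point. The phase *keeps* the gap, and the outcome determines the new type.
- $J$ is short. The phase *shrinks* the gap to $g\eta$ or $g(1-\eta)$. The outcome determines which, and determines the new type.
- $J$ is long. The phase *renews* the gap. The surviving clock ranges over an interval of length greater than $1/2$ with an integer endpoint. So there are two possible new types, and both have positive probability by Lemma 11(3).

From a rigid start, only the last of these cases can occur.

**The abstraction.** A *round* is a sequence of phases, up to and including the first which does not keep the gap. We define an STS $\mathcal T_1$ whose steps are the rounds of $\mathcal A$.

After a finite round, the state is $(\gamma,W,\iota)$. Here $\gamma$ is the configuration reached, $W$ is the set of colours seen in the round, and the bit $\iota$ is $1$ if the last phase shrank the gap. This state is labelled by $W$. An infinite round leads to an absorbing state labelled by its set $\mathrm{Inf}$. Started from the initial configuration with $W=\emptyset$ and $\iota=0$, the system $\mathcal T_1$ gives $\mathrm{Inf}$ the same law as $\mathcal A$ does.

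Let $\alpha$ replace $\gamma$ by its type, and let $\Phi$ be the set of abstract states with $\iota=1$.

**Proposition 12.** The map $\alpha$ defines a computable finite abstraction $\mathcal T_2$ of $\mathcal T_1$. The set $\Phi$ is fading for $h=\log_2(1/g)$, with computable $w$ and $K$.

*Proof.* Fix $g$. During a round, the current type and the colours seen so far evolve as a finite Markov chain. Add an absorbing state for each choice of such a pair and of a non-keeping outcome. Also collapse each BSCC made of keeping phases into an absorbing state. In such a BSCC, $\mathrm{Inf}$ is almost surely the set of colours of its phases.

By Lemma 11, the transition probabilities $p(i,j)$ of this chain are regular. Eliminating a transient state $j$ replaces $p(i,k)$ by
$$p(i,k)+\frac{p(i,j)\,p(j,k)}{\sum_{k'\ne j}p(j,k')}.$$
This involves no subtraction, so all absorption probabilities are regular. In particular, each is either positive for all $g$ or zero for all $g$. With the three cases above, this shows that the abstract successors of a state depend only on its image under $\alpha$, and can be computed. We let $\mathcal T_2$ choose uniformly among them.

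Let $u\in\Phi$ and $v\in\Phi\cup\{\bot\}$. For $s\in[u]$, the probability $\kappa(s,[v])$ is a sum of absorption probabilities, hence regular. If it is nonzero then, being bounded, it has either $\theta>0$, or $\theta=0$ and $k\le0$. Give it order $0$ if $(\theta,k)=(0,0)$, order $1$ if $(\theta,k)=(0,-1)$, and order $2$ in all other cases. As $h\asymp L$, (F1) holds. These probabilities sum to $1$, so they cannot all vanish as $g\to0$, which gives (F2).

Given its initial type and its outcome, the last phase of a round is independent of the earlier ones. If it shrinks the gap, the height increases by $-\log_2\eta$ or $-\log_2(1-\eta)$. Lemma 11(3) with $Y=[1/4,3/4]$ gives (F3). ∎

**Proposition 13.** The abstraction $\mathcal T_2$ is sound outside $\Phi$.

*Proof.* For rational $0<\delta\le1/8$, call a state *$\delta$-balanced* if it is absorbing, or rigid, or has its gap in $[\delta,\frac12-\delta]$. In a renewal through a cell $J$, the surviving clock equals an integer $n$ at one end of $J$. Let $\varphi\in\{\eta,1-\eta\}$ be the fraction of $J$ between that end and the reset.

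If $\varphi\in[1/4,3/8]$, the nearest integer is $n$ and the new gap lies in $[1/8,3/8]$. So by Lemma 11(3), a step conditioned to end outside $[\Phi]$ ends in a $\frac18$-balanced state with probability at least $c$. By Lemma 1(1), almost every run violating $\mathbf{FG}[\Phi]$ is $\frac18$-balanced infinitely often.

We claim that for each $\delta$ there is $\delta'>0$ such that, from a $\delta$-balanced state, each abstract successor is entered at a $\delta'$-balanced state with probability at least $\delta'$. Nonzero regular functions are bounded below on $[\delta,1/2)$, so only the new gap needs checking.

- After shrinking, it lies in $[2^{-2K}\delta,\frac12-\delta]$ with conditional probability at least $1/2$, by (F3).
- For a renewal with nearest integer $n$, take $\varphi\in[1/4,3/8]$ as above.
- For the other renewal, take $\varphi\in[1-\delta,1-\delta/2]$. As $J$ has length at least $\frac12+\delta$, the new gap lies in $[\delta/2,\frac12-\delta/4]$.

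Now suppose $\mathbb P^{\mathcal T_2}_{\alpha(s)}(\mathbf FB)=1$, and let $V_B$ be the set of abstract states which can reach $B$. Almost every run from $s$ which avoids $[B]$ stays in $[V_B]$. Applying the claim at most $|V|$ times bounds from below the probability of reaching $[B]$ from the $\frac18$-balanced states of $[V_B]$. By Lemma 1(2), almost every run from $s$ which violates $\mathbf{FG}[\Phi]$ reaches $[B]$. ∎

**Theorem 14.** Given a two-clock STA and an ω-regular property of its sequence of locations, one can:

1. decide whether the property has probability $1$, and whether it has probability $0$;
2. compute its probability up to any rational $\varepsilon>0$.

*Proof.* Finite chains are decisive, so Theorem 9 applies by Propositions 12 and 13. The traps and the sets $Z_F$ are computable. Item 2 of that theorem, applied to $\mathcal F$ and to its complement, gives the first claim.

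For the second, take an integer $t\ge2K'/\varepsilon$. The events $\neg\mathsf{No}_t\,\mathbf U\,\mathsf{Yes}_t$ and $\neg\mathsf{Yes}_t\,\mathbf U\,\mathsf{No}_t$ have probabilities summing to $1$. It thus suffices to compute lower bounds converging to each, and to stop when their sum exceeds $1-\varepsilon/2$.

Infinite rounds are recognized on finite prefixes, by Lemma 11(2) and the proof of Proposition 12. So, up to a null set, each of the two events is an enumerable disjoint union of sets of the following form. A finite sequence of types, cells and edges is prescribed, together with the truth values of the conditions $g\le2^{-t}$ along it. On such a set, the delays ending at cut points are affine functions of earlier delays. The other delays range over a rational polyhedron, on whose interior they have an explicit continuous density. Lower Riemann sums give the required bounds. ∎

**Example 15.** In the unfair two-clock STA of [BBBC18, Section 8.1], suppose that $\ell_0$ is entered with $y=1-g$. The next round takes the right loop with probability $g/(1+g)$ and the left loop otherwise, and it shrinks the gap in both cases. The left loop is therefore a trap, although the thick region graph is strongly connected.

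### 5.3 Four-clock STA

A *register program* has a finite control and three real registers $a,b,z$. It can test whether one register is smaller than another, and toss coins of bias $1/2$ or $\ln2$. It can also execute $\mathsf{clear}\ r$, which performs $r:=E$, and $\mathsf{inc}\ r$, which performs $r:=r+E$. Here $E$ is a fresh exponential variable of mean $1$. Every register is cleared before any other use. The next two lemmas are proved in Appendix B.

**Lemma 16.** Every register program can be effectively and exactly simulated by a four-clock STA whose delays are all uniform.

For a coin of bias $\beta\in(0,1]$, define two routines:

- $\mathsf{add}(\beta)$: clear $z$; while $z<b$, increment $z$ and, with probability $\beta$, increment $a$.
- $\mathsf{mul}(\beta)$: clear $z$; while $z<b$, increment $z$ and, with probability $1-\beta$, increment $b$.

Up to noise, the first adds $\beta$ to the ratio $a/b$, and the second multiplies this ratio by $\beta$.

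**Lemma 17.** Both routines terminate almost surely. Write $a',b'$ for the new values of $a,b$.

1. For $\mathsf{add}(\beta)$, the variable $a'-a-\beta b$ has mean $0$ and variance $2\beta b$. Divided by its standard deviation, it converges in law to a standard normal variable as $b\to\infty$.
2. For $\mathsf{mul}(\beta)$, the variable $\beta b'-b$ has mean $0$ and variance $2(1-\beta)b/\beta$.

We also use a bound of Nesterenko and Waldschmidt [NW96, Theorem 3]. Let $P\ne0$ be an integer polynomial of degree at most $d$, whose coefficients have absolute values summing to at most $H$, where $H\ge3$. Then
$$|P(\ln2)|\ge\exp\big(-2.6\cdot10^5\,d^2(\ln H+d\ln d)/(1+\ln d)\big).\tag{3}$$

Each instruction of a two-counter machine has either one *increment* branch, or a *zero* branch and a *decrement* branch. It is undecidable whether such a machine *halts*, that is, goes from $(q_0,0,0)$ to $(q_h,0,0)$, where $q_h$ is its final state [Min67].

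**Theorem 18.** Given a two-counter machine and a rational $\varepsilon>0$, one can compute a four-clock STA with uniform delays and a location $\mathsf{goal}$ such that $\mathbb P(\mathbf F\,\mathsf{goal})=1$ if the machine halts, and $\mathbb P(\mathbf F\,\mathsf{goal})\le\varepsilon$ otherwise.

Hence, for four-clock STA, almost-sure reachability is undecidable, and reachability probabilities cannot be approximated within any fixed error smaller than $1/2$.

*Proof.* Put $\vartheta=(\ln2)/2$, $e_1=1$ and $e_2=\vartheta$. Encode $n\in\mathbb N^2$ by $\langle n\rangle=1+n_1e_1+n_2e_2$. The biases which a program can produce are closed under products, complements and averages. They include all those used below, since $\vartheta^2(1+e_i)=\ln2\cdot\vartheta\cdot\frac{1+e_i}2$.

*The program.* It first sets $b$ to a sum of $2T$ exponential variables, for an integer $T$ chosen later. It then repeats the following *trial*.

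1. Run $\mathsf{mul}(1/2)$ and clear $a$.
2. Run $\mathsf{add}(1)$ and set $q:=q_0$.
3. While $q\ne q_h$, choose a branch of instruction $q$ at random. Let $i$ be its counter.
   - Run $\mathsf{mul}(\vartheta^2)$.
   - For $j=1,2$, run $\mathsf{add}((1-\vartheta^2)e_j)$ a geometrically distributed number $k_j\ge0$ of times. In a zero branch, force $k_i=0$.
   - For an increment, run $\mathsf{add}(1-\vartheta^2)$ and $\mathsf{add}(e_i)$. For a zero branch, run $\mathsf{add}(1-\vartheta^2)$. For a decrement, run $\mathsf{add}(1-\vartheta^2(1+e_i))$.
   - Set $q$ to the target of the branch.
4. Do the following twice: run $\mathsf{mul}(\vartheta^2)$, run $\mathsf{add}(1-\vartheta^2)$, and test $a<b$. If the answers are first yes and then no, go to $\mathsf{goal}$.

Before each routine of lines 2–4, the trial is abandoned with probability $1/2$. So the number $N$ of these routines satisfies $\mathbb P(N>n)\le2^{-n}$.

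The *scale* $s$ of the trial is the value of $b$ after line 1. Its *script* is the sequence of coins tossed outside the routines. The script is independent of the registers and of the randomness inside the routines. It determines an *ideal ratio* $\varrho$, which is $0$ after line 1, and which $\mathsf{add}(\beta)$ and $\mathsf{mul}(\beta)$ change to $\varrho+\beta$ and $\beta\varrho$ respectively.

*The ideal ratio.* Each iteration of line 3 describes a legal step $n\to n'$ of the chosen branch. With $k=(k_1,k_2)$ and $\mathbf 1_i$ the $i$-th unit vector, this step is $k\to k+\mathbf 1_i$, or $k\to k$, or $k+\mathbf 1_i\to k$. In all three cases the iteration performs
$$\varrho:=\langle n'\rangle+\vartheta^2(\varrho-\langle n\rangle).$$
Suppose that line 3 ends after steps $n^{(j)}\to n'^{(j)}$, for $1\le j\le m$. Put $n'^{(0)}=n^{(m+1)}=(0,0)$. By induction,
$$\varrho-1=\sum_{j=0}^m\vartheta^{2(m-j)}\big(\langle n'^{(j)}\rangle-\langle n^{(j+1)}\rangle\big).$$
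The coefficients of this polynomial in $\vartheta$ are the components of the vectors $n'^{(j)}-n^{(j+1)}$. So it is the zero polynomial exactly when the script describes a halting computation. Each half of line 4 multiplies it by $\vartheta^2$.

At both tests, the polynomial has degree at most $2N+1$, and its coefficients have absolute values summing to at most $2N$. Multiplying by $2^{2N+1}$ gives an integer polynomial in $\ln2$. So for a script which reaches the tests without describing a halting computation, (3) gives
$$|\varrho-1|\ge e^{-CN^3}\tag{4}$$
at both tests, for an explicit absolute constant $C$.

*The noise.* Condition on the script and on a scale $s\ge1$, and let $\Delta=a-\varrho b$. After line 1, $\mathbb E\Delta^2=2$. We have $\varrho\le N$ and $\vartheta^2>1/9$. So by Lemma 17, each routine changes $\Delta$ by a variable of conditional mean $0$ and conditional variance at most $18N^2b$, and $\mathbb Eb\le9^Ns$ throughout. Hence, after each routine,
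$$\mathbb E\Delta^2\le20N^3\,9^Ns.\tag{5}$$

*If the machine does not halt.* We have $a-b=\Delta+(\varrho-1)b$, and $\varrho-1$ has the same sign at both tests. Reaching $\mathsf{goal}$ therefore requires $|\Delta|\ge|\varrho-1|s$ at one of them. By (4), (5) and Chebyshev's inequality, this has conditional probability at most $e^{C'N^3}/s$, for an explicit $C'$. Separate the scripts according to whether $N\le n(s):=\lfloor(\ln s/(2C'))^{1/3}\rfloor$. A trial of scale $s$ then succeeds with probability at most
$$f(s)=2^{-n(s)}+s^{-1/2}.$$
This function is non-increasing.

By Chebyshev's inequality, the initial value of $b$ is below $T$ with probability at most $2/T$. Likewise, line 1 multiplies $b$ by less than $3/2$ with probability at most $32/b$. Since $b$ never decreases, all trials $k=1,2,\dots$ have scale at least $T(3/2)^k$, except on an event of probability at most $98/T$. Thus
$$\mathbb P(\mathbf F\,\mathsf{goal})\le\frac{98}T+\sum_{k\ge1}f\big(T(3/2)^k\big).$$
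Now $f((3/2)^k)\le Ce^{-ck^{1/3}}$ with explicit constants. If $T\ge(3/2)^j$, the sum is at most the tail of this convergent series beyond $j$. So we can compute $T$ making the bound at most $\varepsilon$.

*If the machine halts.* In each trial, the script describing the halting computation has a fixed positive probability. Condition on it. Then $\Delta=a-b$ at both tests. Let $\Delta_1,\Delta_2$ be the values of $\Delta$ just before the two $\mathsf{add}$ routines of line 4.

By Lemma 17(1), for each $\Lambda>0$ there is $p(\Lambda)>0$ with the following property. For all large $b$, such a routine moves $\Delta$ by more than $\Lambda\sqrt b$, in either prescribed direction, with probability at least $p(\Lambda)$. By (5), we can choose $\Lambda_1$ and then $\Lambda_2$, independent of $s$, such that
$$\mathbb P(|\Delta_1|>\Lambda_1\sqrt s)\le\tfrac12,\qquad\mathbb P(|\Delta_2|>\Lambda_2\sqrt s)\le\tfrac14p(\Lambda_1).$$
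For large $s$, with probability at least $p(\Lambda_1)/4$, the first answer is yes and $|\Delta_2|\le\Lambda_2\sqrt s$. So the trial succeeds with conditional probability at least $p(\Lambda_1)p(\Lambda_2)/4$.

Given the initial value of $b$, each execution of line 1 adds at least $1$ to $b$ with probability bounded below. So the scales tend to infinity on almost every run with infinitely many trials. By Lemma 1(1), some trial succeeds almost surely. ∎

**Remark 19 (Three clocks).** The construction of Appendix B gives two registers with three clocks, and coins of bias $\ln(1+1/k)$ for all integers $k\ge1$. Clear $a$ and $b$. While $a<b$, increment them with probabilities $p>0$ and $p'>0$ respectively. Then $a-b$ is a random walk with drift $p-p'$, so the loop ends almost surely if and only if $p\ge p'$. Using products and averages, $p-p'$ can be made a positive multiple of any integer polynomial in $\ln2,\ln3,\ln5,\dots$ An algorithm for almost-sure reachability with three clocks would thus decide whether such a number is zero. We know of no unconditional algorithm for that problem.

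## 6 A guided tour of the results

To analyze an STS, one first takes the product with the automaton and looks for a decisive abstraction. If it is sound, Theorem 9 applies with $\Phi=\emptyset$. If not, one looks for a height which explains the vanishing probabilities, and checks Definitions 2 and 3. The traps are then read off a finite graph.

For STA with the delays of Section 5.1, the picture is as follows.

| Class | Almost-sure ω-regular properties | Approximation | Reference |
|---|---|---|---|
| one clock, or reactive | decidable | possible | [BBB+14, BBBC18] |
| two clocks | decidable | possible | Theorem 14 |
| three clocks | open | open | Remark 19 |
| four or more clocks | undecidable | impossible | Theorem 18 |

## 7 Conclusion

An unsound abstraction still determines the almost-sure behaviour of a system, once we know at which order its transitions vanish. This suffices for STA with two clocks, while no method suffices for four.

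Besides the case of three clocks, we leave open the complexity of Theorem 14. We also leave open its extension to other delay distributions, which the earlier results on single-clock and reactive STA do allow.

# Appendix

## A Technical results of Section 5.2

Fix the initial type of a phase, and suppose that the current time lies in a cell $J$. A *move* from a location is a pair $(J',e)$ such that, with positive probability, the next delay ends in $J'$ and the edge $e$ is taken. The set of moves depends neither on $g$ nor on the time within $J$. Indeed, $J'$ must be $J$ or a later cell, $e$ must be enabled on $J'$, and $J'$ must be open whenever an open cell is available.

A move is *inner* if $J'=J$ and $e$ resets no clock. A *dead class* is a BSCC of the graph of inner moves whose locations have no other moves. Given that a delay ends in $J$, the edges have fixed rational probabilities. So a run entering a dead class stays there, and almost surely visits all its locations infinitely often.

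A *passage* through $J$ lasts until a non-inner move is made or a dead class is entered. That move or class is its *result*. A *route* for a result is a sequence of moves which produces it. Passages end almost surely. Indeed, every location has a route of bounded length for some result, and a location with a move to a later cell leaves $J$ with probability at least $cg$ (at least $c$ for a rigid type).

Let $J$ be bounded. Call a location *hasty* if it has a move to a later cell which is long or unbounded. At a hasty location, the density of the delay is $\asymp1$ on the available parts of bounded open cells. So a move to a later short cell has probability $\asymp g$, and a move to a later long or unbounded cell has probability $\asymp1$. At any other location the delay is uniform.

**Lemma 20.** Start a passage through $J$ at a given location, at a uniform time if $J$ is bounded and open. Each result has a regular probability $p$. If the result is a reset inside a bounded open cell $J$, the estimates of Lemma 11(3) hold conditionally on it.

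*Proof.* A result with no route has probability $0$, so assume that it has one. When $J$ is bounded and open, $\eta$ denotes the fraction of $J$ which currently remains.

**Case 1: $J$ is unbounded or a point.** In the unbounded cell, all moves have constant rational probabilities. In a point, a location with an inner move only has moves to points, and these also have constant rational probabilities. Every other location ends the passage, by moves of probability $\asymp1$ or $\asymp g$. Hence $p\asymp1$ or $p\asymp g$.

**Case 2: $J$ is short.** Call a move *rare* if it goes from a hasty location to a short cell, possibly $J$. Let $m$ be the least number of rare moves in a route for the result. At a hasty location, rare moves have total probability at most $Cg$, and all other moves end the passage. Hence $p\le(Cg)^m$.

Conversely, fix a route with $m$ rare moves and an interval $Y$. Require the successive values of $\eta$ to lie in prescribed disjoint subintervals of $Y$, in decreasing order. Each rare move then has probability at least $c_Yg$. Every other move has probability at least $c_Y$, since at a non-hasty location the possible delays have total length at most $Mg$. This proves $p\asymp g^m$, and the conditional lower bound on $\mathbb P(\eta\in Y)$.

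Now let the result be a reset inside $J$, and let $\eta_0>\dots>\eta_n=\eta$ be the successive fractions. Then
$$-\ln\eta-\ln(1-\eta)\le-\ln\eta_0-\ln(1-\eta_0)+\sum_{i<n}\ln(\eta_i/\eta_{i+1}).$$
The first two terms have mean $1$ each. Whatever $\eta_i$ is, the expectation of $\ln(\eta_i/\eta_{i+1})$, restricted to the event that the delay ends in $J$, is at most $1$ at a non-hasty location and at most $Cg$ at a hasty one.

For a route $\pi$ with $n$ moves, let $q(\pi)$ be the product of the probabilities of its edges, given that the delays end in $J$. Select $m$ of its rare moves. Bound the probability of ending in $J$ by $Cg$ for these moves, and by $1$ for the others. Conditioning step by step, for each term of the sum above, gives
$$\mathbb E\big[(-\ln\eta-\ln(1-\eta))\mathbf 1_\pi\big]\le C(n+1)\,q(\pi)\,g^m .$$
The sum $\sum_\pi(n+1)q(\pi)$ is finite and computable, because it is a first moment of an absorption time in a finite rational Markov chain, restricted to the event of absorption. Dividing by $p\asymp g^m$ gives the required bound.

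**Case 3: $J$ is long.** Prescribe subintervals for $\eta$ along a fixed route, as above. Every move then has probability at least $c_Y$, except possibly a move to a short cell. This gives $p\asymp1$, and the bound on $\mathbb P(\eta\in Y)$, for all results other than such a move.

So let the result be a move from a location $u^*$ to a short cell. The location $u^*$ is reached with probability at least $c$. Each visit to a hasty location ends the passage with probability at least $c$, so the expected number of these visits is at most $C$. Hence $p\asymp g$ if $u^*$ is hasty. If $u^*$ is not hasty and has no edge enabled on $J$, then $p\asymp1$.

Call a location *patient* if it is not hasty and has an edge enabled on $J$. It remains to treat a patient $u^*$. Define the *depth* as $a=-\ln\eta$. The initial depth is exponential with mean $1$. At a patient location with $j\le M$ later short cells available, the delay ends in $J$ with probability
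$$\frac{(1-g)\eta}{(1-g)\eta+jg}\ \ge\ \omega(a):=\frac1{1+2Me^{a-L}} .$$
When it does, the depth increases by an independent exponential variable of mean $1$. At $u^*$, the desired move has probability $\asymp\min(1,e^{a-L})$. Let $G(a)\,da$ be the expected number of visits to $u^*$ at a depth in $da$. Then
$$p\asymp\int_0^\infty G(a)\min(1,e^{a-L})\,da.\tag{6}$$

Let $R$ be the set of locations reachable from the initial one by inner moves. For patient $u$, let $P(u,v)$ be the probability of an inner move to $v$, given that the delay ends in $J$. Let the other rows of $P$ be zero. Put
$$\psi(a)=\sum_{u\in R}e^{aP}(u,u^*).$$

*Upper bound on $G$.* At the start, and after a step from a hasty location, the depth has sub-probability density at most $Ce^{-a}$. After $n$ further steps from patient locations, leading from $u$ to $u^*$, the density is at most $CP^n(u,u^*)e^{-a}a^n/n!$. Attribute each visit to $u^*$ to the last preceding step from a hasty location, or to the start. As the expected number of such steps is bounded, $G(a)\le Ce^{-a}\psi(a)$.

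*Lower bound on $G$.* For $u\in R$, follow a fixed path to $u$, keeping all depths before the arrival below $1$. The arrival depth then has density at least $ce^{-a}$ on $[1,\infty)$. Let $n$ further steps from patient locations start at depths $1<a_1<\dots<a_n<a$. Integrating over these depths and summing over $n$, we get
$$G(a)\ge ce^{-a}\sum_n\frac{P^n(u,u^*)}{n!}\Big(\int_1^a\omega\Big)^n .$$
For $1\le a\le L+1$ we have $\int_1^a\omega\ge a-1-2Me^{a-L}\ge a-7M$. Averaging over $u\in R$ gives $G(a)\ge ce^{-a}\psi(\max(0,a-7M))$ on this range.

*Growth of $\psi$.* Restrict $P$ to the set $R'$ of locations of $R$ which reach $u^*$ along positive entries, and call this matrix $P'$. The $u^*$-column of $e^{P'}$ is positive. Hence $\psi(a+1)\asymp\|e^{aP'}\|$, where the norm is the sum of the absolute values of the entries. Also $\psi\asymp1$ on $[0,1]$. The Jordan form of the rational matrix $P'$ therefore gives, effectively,
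$$\psi(a)\asymp(1+a)^ke^{\rho a}\qquad(a\ge0).$$
Here $\rho$ is the largest real part of an eigenvalue, and $k+1$ is the largest size of a Jordan block with that real part. Since $1\le\|e^{aP'}\|\le|R'|e^a$, we have $0\le\rho\le1$, and $k=0$ if $\rho=1$.

Substituting both bounds on $G$ into (6), and using $p\le1$ in the last case, we obtain
$$p\asymp\begin{cases}gL^{k+1}&\text{if }\rho=0,\\ g^{1-\rho}L^k&\text{if }0<\rho<1,\\ 1&\text{if }\rho=1.\end{cases}$$
In each case $p$ is regular. ∎

*Proof of Lemma 11.* A phase visits cells in increasing order. It therefore consists of boundedly many passages, and their sequence of results takes finitely many values. This sequence almost surely determines the outcome. Almost every infinite phase enters a dead class, which proves item 2.

Suppose that a move enters a later bounded open cell. Given the past and the move, the density of the entry time is within constant factors of the uniform density on that cell. Conditioning passage by passage, the probability of a sequence of results is thus within constant factors of the product of the probabilities from Lemma 20. Summing over sequences proves item 1.

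The same comparison holds for the expectation of any nonnegative function of the final $\eta$. So the estimates of Lemma 20 hold conditionally on each sequence which ends with a reset inside the current cell. If instead the resetting move enters its cell, then $\eta$ has density $\asymp1$ and the estimates are immediate. Averaging over sequences proves item 3. ∎

## B Technical results of Section 5.3

*Proof of Lemma 16.* Use a clock $o$, and a clock $x_r$ for each register $r$. All weights are $1$. Between instructions, $o=0$ and $x_r=e^{-r}\in[0,1)$, with $x_r=0$ before $r$ is first cleared. Each instruction takes three time units, and begins as follows.

- **$\mathsf{clear}\ r$:** one edge with guard $o<1$, resetting $x_r$.
- **$\mathsf{inc}\ r$:** one edge with guard $x_r>1\wedge o<1$, resetting $x_r$.
- **Test $r<r'$:** two edges resetting $x_r$, with guards $x_r=1\wedge x_{r'}<1$ (yes) and $x_r=1\wedge x_{r'}\ge1$ (no).
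- **Fair coin:** two edges with guard $o=0$.
- **Coin of bias $\ln2$:** one edge with guard $o<1$, followed by two edges with guards $o<1$ (tails) and $1\le o<2$ (heads). Heads has probability $\int_0^1dt/(2-t)=\ln2$.

The instruction ends in a location which wraps the clocks around, as in [HKPV98]. Put $B_r=2$ if $x_r$ has just been reset, and $B_r=3$ otherwise. For each $r$, this location has a loop resetting $x_r$, with guard
$$x_r=B_r\ \wedge\ o\le3\ \wedge\ \textstyle\bigwedge_{r'}x_{r'}\le B_{r'} .$$
It also has an exit resetting $o$, with guard $o=3\wedge\bigwedge_{r'}x_{r'}<B_{r'}$. Exactly one delay is possible at each step.

At the exit, each clock with $B_r=3$ has its former value. A clock reset at time $t\in(0,1)$ is reset again at time $t+2$, so it ends with value $1-t$. For $\mathsf{clear}$, this value is uniform on $(0,1)$. For $\mathsf{inc}$, it is uniform between $0$ and the former value. For a test, it is the former value. Taking logarithms gives the required behaviour. The location $\mathsf{goal}$ has a loop with guard $o=1$ which resets $o$. ∎

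For the coin of bias $\ln(1+1/k)$ in Remark 19, use the guards $o<k$ and $k\le o<k+1$ in the second step, and wrap at $k+2$ instead of $3$.

*Proof of Lemma 17.* The successive values of $z$ form a Poisson process of rate $1$. Suppose that each of its points triggers an increment with probability $\chi$. The increments triggered in an interval of length $l$ then have a compound Poisson sum, of mean $\chi l$ and variance $2\chi l$. Taking $\chi=\beta$ and $l=b$ gives item 1, by the central limit theorem.

For item 2, take $\chi=1-\beta$. We use the classical branching description of the busy period of a queue. Let $Y_0=b$, and let $Y_{j+1}$ be the sum of the increments triggered by the points between $Y_0+\dots+Y_{j-1}$ and $Y_0+\dots+Y_j$. Given $Y_0,\dots,Y_j$, it has mean $\chi Y_j$ and variance $2\chi Y_j$. So $\mathbb EY_j=\chi^jb$, the sum $b'=\sum_jY_j$ is almost surely finite, and the loop terminates. Finally,
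$$\beta b'-b=\sum_{j\ge0}(Y_{j+1}-\chi Y_j)$$
is a sum of orthogonal centred variables, of total variance $2\chi b/(1-\chi)=2(1-\beta)b/\beta$. ∎
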